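# The discrete Calderón problem on hypercubic lattices: partial data, sharp stability, and the number of measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and Jin proved that the full Dirichlet-to-Neumann matrix determines the conductances of the lattice $\{1,\dots,n\}^d$. We show that one off-diagonal block and one column suffice, and for $d\ge3$ we classify the unions of faces that suffice. We give a non-recursive reconstruction formula. For conductances in $[1,M]$, the optimal Lipschitz constant of the inverse problem is $(dM)^{\Theta(n)}$. Finally, the number of random experiments needed to determine a conductivity has order $n$ in every fixed dimension, whereas the full matrix has $2dn^{d-1}$ columns.

## 1. Introduction

### Setting

Let $d\ge2$ and $D=\{1,\dots,n\}^d$. Let $B$ be the set of points of $\mathbb Z^d\setminus D$ adjacent to $D$, and put $\overline D=D\cup B$. The edge set $E$ consists of the nearest-neighbour pairs with an endpoint in $D$. Thus
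$$|B|=2dn^{d-1},\qquad |E|=dn^{d-1}(n+1).$$
Each $b\in B$ has a single neighbour $\hat b\in D$. The *faces* are $F_i^-=\{b\in B:b_i=0\}$ and $F_i^+=\{b\in B:b_i=n+1\}$. Put $F_i=F_i^-\cup F_i^+$.

For a conductivity $\gamma\in(0,\infty)^E$, let
$$Lu(x)=L_\gamma u(x)=\sum_{y\sim x}\gamma_{xy}\bigl(u(x)-u(y)\bigr),\qquad x\in\overline D .$$
A function is *harmonic* if $Lu=0$ on $D$. Each $f\in\mathbb R^B$ has a unique harmonic extension $u$. The Dirichlet-to-Neumann matrix $\Lambda=\Lambda_\gamma$ is defined by $\Lambda f=(Lu)|_B$; this is the negative of the matrix in [8]. It is symmetric, and its off-diagonal entries are negative by the strong maximum principle.

Primes denote objects attached to a second conductivity $\gamma'$. Data *determine* $\gamma$ if no other $\gamma'\in(0,\infty)^E$ produces the same data.

### Previous results

Curtis and Morrow proved uniqueness for $d=2$ [5], and found a minimal sufficient set of entries in that case [6]. Three-dimensional grids were treated by Munro [14] and by Araúz, Carmona, Encinas and Mitjana [3]. Jekel [11] gave a layer-stripping criterion for uniqueness from full data that is preserved by box products and subgraphs.

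Deng and Jin [8, Theorem 1.1] proved that the full matrix $\Lambda$ determines $\gamma$ in every dimension. They note that their analysis does not extend directly to partial data. They leave open which entries are needed, and the problem of stability with explicit dependence on $n$ and $d$.

For the different problem of recovering a vertex potential with known edge weights, partial-data uniqueness is known [10]. So are logarithmic stability estimates with an additive mesh error [9, 12, 15].

For general finite-dimensional inverse problems, $k$ random experiments suffice if $kr$ exceeds twice the number of unknowns, where $r$ is a lower bound for the rank of the difference of two distinct responses [1, 2]. Here changing one edge changes $\Lambda$ by rank one. That criterion therefore asks for $2|E|+1$ experiments, which exceeds the number of columns of $\Lambda$.

### New results

For $g:\overline D\to(0,\infty)$, write $\gamma^g_{xy}=g(x)g(y)\gamma_{xy}$.

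**Theorem 1 (partial data).** *Let $\gamma$ be any conductivity.*

*(a) The matrices $\Lambda_\gamma$ and $\Lambda_{\gamma'}$ agree on the block $F_2\times F_1$ if and only if $\gamma'=\gamma^g$, where $g$ is positive and $\gamma$-harmonic, $g\equiv c$ on $F_1$, and $g\equiv1/c$ on $F_2$, for some $c>0$.*

*(b) Let $S\supseteq F_2\times F_1$ be a set of off-diagonal positions, viewed as an undirected graph with vertex set $B$. The entries in $S$ determine $\gamma$ if and only if every component of this graph contains an odd cycle. In particular, the block $F_2\times F_1$ and any one column determine $\gamma$.*

*(c) Let $d\ge3$ and let $\Gamma$ be a union of faces. The entries in $\Gamma\times\Gamma$ determine $\gamma$ if and only if either $\Gamma$ omits at most one face, or $n$ is even and $\Gamma$ omits exactly two opposite faces.*

**Theorem 2 (sharp stability).** *Let $M>1$. For all $\gamma,\gamma'\in[1,M]^E$,*
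$$\|\gamma-\gamma'\|_\infty\le(4dM)^{6n+10}\max_{b\in B,\ a\in F_1}|\Lambda_{ba}-\Lambda'_{ba}| .$$
*Let $\mathcal C$ be the best constant in this inequality when the maximum is taken over all entries. For $n\ge8$,*
$$n^{-d/2}(4dM)^{(n-7)/24}\le\mathcal C\le(4dM)^{6n+10}.$$

Thus, for $n$ large in terms of $d$, the ratio of $\log\mathcal C$ to $n\log(dM)$ lies between two positive absolute constants.

**Theorem 3 (number of measurements).**

*(a) Let $k>4(d-1)n$. For every $\gamma$ and Lebesgue-almost every $(f_1,\dots,f_k)\in(\mathbb R^B)^k$, the currents $\Lambda f_1,\dots,\Lambda f_k$ determine $\gamma$. If $k\le(n+1)/2$, then for any choice of $f_1,\dots,f_k$, almost no $\gamma$ is determined.*

*(b) There is a fixed set of at most $|E|\bigl(1+\log_2(n^d+1)\bigr)$ entries of $\Lambda$ that determines, by rational formulas, every $\gamma$ outside a proper algebraic set. A set of fewer than $|E|$ entries determines almost no $\gamma$.*

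In (a), the exceptional set of inputs may depend on $\gamma$. Part (b) gives the number of entries needed for generic conductivities up to a logarithm. For $d\ge3$, we do not find the smallest set of entries that works for every conductivity.

**Method.** Instead of stripping layers, we use harmonic functions supported in a double cone. These are lattice analogues of the difference between the retarded and advanced fundamental solutions of the wave equation. Each can be recognised from $\Lambda$ without knowing any conductance, so errors do not accumulate from layer to layer.

Harmonic continuation, and the diagonal solutions used in Section 5, go back to Curtis and Morrow. The map $\gamma\mapsto\gamma^g$ is the classical Doob transform; a similar gauge occurs for disjoint data in the continuum [7]. The lower bound in Theorem 2 is a discrete counterpart of Mandache's instability [13].

## 2. Reconstruction from double-cone solutions

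Let $X=D\cup F_1$. Write its points as $(t,y)$ with $0\le t\le n+1$ and $y\in\{1,\dots,n\}^{d-1}$, and let $u_t=u(t,\cdot)$ be the restriction of $u$ to *slice* $t$.

Let $H$ be the space of harmonic functions that vanish on $B\setminus F_1$. For such functions, harmonicity reads
$$A_tu_{t+1}+A_{t-1}u_{t-1}=J_tu_t,\qquad1\le t\le n. \tag{1}$$
Here $A_t$ is the diagonal matrix of conductances between slices $t$ and $t+1$, and $J_t$ is the principal submatrix of $L$ on slice $t$. So an element of $H$ can be prescribed arbitrarily on two consecutive slices, and these values determine it.

Since $J_t$ is symmetric, the Wronskian
$$W(u,v)=\langle A_tu_{t+1},v_t\rangle-\langle A_tu_t,v_{t+1}\rangle,\qquad u,v\in H,$$
does not depend on $t$. Taking $t=n$ gives
$$W(u,v)=\sum_{b\in F_1^+}\bigl(v(b)Lu(b)-u(b)Lv(b)\bigr).\tag{2}$$

For $p=(s,y)\in X$, define $h_p\in H$ by
$$(h_p)_s=0,\qquad(h_p)_{s+1}=A_s^{-1}\mathbf 1_y,\qquad(h_p)_{s-1}=-A_{s-1}^{-1}\mathbf 1_y .$$
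If $s=0$ or $s=n+1$, omit the condition on the nonexistent slice. Otherwise the three conditions are consistent by (1). We have
$$W(h_p,v)=v(p)\qquad(v\in H).\tag{3}$$

Put $f_p=h_p|_B$ and $\bar s=\min(s,n)$, and let
$$\varphi_p(x)=\sum_{i\ge2}|x_i-p_i|-|x_1-p_1|,\qquad Z_p=\{x\in\overline D:\varphi_p(x)\ge0\}.$$
In (1), the support spreads by at most one lattice step per slice. Hence $h_p=0$ on $Z_p$. Slices $\bar s$ and $\bar s+1$ lie in $Z_p$ except for a single vertex $p^*$, and $h_p(p^*)\ne0$.

**Lemma 4.** *Let $\gamma\in[1,M]^E$ and $R=4dM$. Suppose that $u$ is harmonic, $u=0$ on $B\cap Z_p$, and $|Lu(b)|\le\eta$ for all $b\in F_2$ with $\hat b\in Z_p$. Then $|u|\le R^{n-1}\eta$ on $Z_p$.*

*Proof.* Let $x\in D\cap Z_p$ with $x_2\ge p_2$. We prove $|u(x)|\le R^{n-x_2}\eta$ by downward induction on $x_2$.

The vertex $z=x+e_2$ has $\varphi_p(z)\ge1$, so $z$ and all its neighbours lie in $Z_p$. If $x_2=n$, then $u(z)=0$ and $Lu(z)=-\gamma_{xz}u(x)$, which gives the claim.

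Otherwise $z\in D$. The equation $Lu(z)=0$ expresses $u(x)$ through the values at $z$ and its other neighbours, with coefficients whose absolute values sum to at most $R$. All these vertices have second coordinate greater than $x_2$. Each is either a boundary vertex, where $u=0$, or is covered by the induction hypothesis.

The case $x_2\le p_2$ is symmetric. ∎

By scaling, the case $\eta=0$ holds for every conductivity.

**Proposition 5.** *Consider the following linear conditions on $f\in\mathbb R^B$.*

1. *$f$ is supported in $F_1\setminus Z_p$.*
2. *$\Lambda f(b)=0$ for all $b\in F_2$ with $\hat b\in Z_p$.*
3. *$\sum_{b\in B,\ b_1>\bar s}\Lambda f(b)=1$.*

*The solutions of conditions 1 and 2 form the line $\mathbb Rf_p$. The only solution of all three is $f_p$.*

*Proof.* If $b\in F_2$ and $\hat b\in Z_p$, then $b\in Z_p$. So $f_p$ satisfies conditions 1 and 2.

Conversely, if $f$ satisfies them, its harmonic extension lies in $H$ and vanishes on $Z_p$ by Lemma 4. It is therefore a multiple of $h_p$ on slices $\bar s,\bar s+1$, and hence everywhere.

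Finally, sum $Lh_p$ over all vertices with $x_1>\bar s$. The result is the sum of the entries of $A_{\bar s}\bigl((h_p)_{\bar s+1}-(h_p)_{\bar s}\bigr)$, which is $1$. ∎

This gives the reconstruction. By (2) and (3), for $p,q\in X$,
$$h_p(q)=\sum_{b\in F_1^+}\bigl(f_p(b)\,\Lambda f_q(b)-f_q(b)\,\Lambda f_p(b)\bigr).\tag{4}$$
The conductances in direction $1$ are
$$\gamma_{p,p+e_1}=1/h_p(p+e_1).\tag{5}$$
For the other directions, let $x\in D$, $p=x-e_1$, and $z=x\pm e_j$ with $j\ge2$. Evaluating $Lh_p$ at $z$ gives
$$\gamma_{xz}=\begin{cases}-\gamma_{px}\,\gamma_{z,z+e_1}\,h_p(z+e_1),&z\in D,\\[2pt]-\gamma_{px}\,\Lambda f_p(z),&z\in B.\end{cases}\tag{6}$$
Each conductance is thus obtained from at most four linear systems, and only the columns of $\Lambda$ indexed by $F_1$ are used.

## 3. Proof of Theorem 1

Direct expansion gives $L_{\gamma^g}(u/g)=g\,Lu-u\,Lg$. If $g$ is positive and harmonic, it follows that
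$$(\Lambda_{\gamma^g})_{ab}=g(a)g(b)\Lambda_{ab}-\mathbf 1_{a=b}\,g(a)\,Lg(a).\tag{7}$$
For such $g$, the equality $\gamma^g=\gamma$ forces $g\equiv1$. Indeed, all neighbours of $x\in D$ then have the value $1/g(x)$, so harmonicity gives $g(x)=1/g(x)$.

**Part (a).** The "if" direction follows from (7).

Suppose that the blocks agree. Conditions 1 and 2 of Proposition 5 involve only this block. Hence $f_q=\mu_qf'_q$ with $\mu_q\ne0$, for every $q\in X$.

Fix $p\in D$. By (3), for all $v\in H$,
$$W\Bigl(\sum_{q\in X}L_{pq}h_q,\,v\Bigr)=Lv(p)=0.$$
The form $W$ is nondegenerate, again by (3), so $\sum_qL_{pq}h_q=0$. Restricting this identity and its analogue for $\gamma'$ to $B$ gives
$$\sum_{q\in X}L_{pq}\mu_qf'_q=0,\qquad\sum_{q\in X}L'_{pq}f'_q=0.$$

Subtract $\lambda_p$ times the second relation from the first, choosing $\lambda_p\ne0$ to cancel the term $q=p-e_1$. What remains involves only two consecutive slices. Evaluations on two consecutive slices are independent functionals on $H'$, so the corresponding $f'_q$ are independent by (3). Therefore
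$$L_{pq}\mu_q=\lambda_pL'_{pq}\qquad(p\in D,\ q\in X).$$

For adjacent $p,q\in D$ this yields $\lambda_p\mu_p=\mu_p\mu_q\gamma_{pq}/\gamma'_{pq}=\lambda_q\mu_q$. So $\lambda_p\mu_p$ is a constant $\kappa$, and
$$L'_{pq}=\mu_p\mu_qL_{pq}/\kappa\qquad(p\in D,\ q\in X).\tag{8}$$
The diagonal entries show that $\kappa>0$. The off-diagonal entries then show that $\mu$ has constant sign.

Put $g=|\mu|/\sqrt\kappa$ on $X$. For $b\in B\setminus F_1$, define $g(b)>0$ by $\gamma'_{b\hat b}=g(b)g(\hat b)\gamma_{b\hat b}$. Then $\gamma'=\gamma^g$ on all edges. The case $q=p$ of (8) becomes
$$\sum_{q\sim p}g(p)g(q)\gamma_{pq}=g(p)^2\sum_{q\sim p}\gamma_{pq},$$
so $g$ is harmonic.

Since off-diagonal entries of $\Lambda$ are nonzero, (7) gives $g(a)g(b)=1$ for all $a\in F_1$ and $b\in F_2$. This proves (a).

**Part (b).** Every positive function on $B$ has a positive harmonic extension. By (a) and (7), the conductivities with the same entries in $S$ are exactly the $\gamma^g$ with $g$ positive and harmonic and
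$$\log g(a)+\log g(b)=0\qquad\text{for all }(a,b)\in S.$$
This system has only the zero solution exactly when every component contains an odd cycle. The block together with one column gives a connected graph containing a triangle.

**Part (c).** Call a harmonic function $w$ *invisible* if $w=Lw=0$ on $\Gamma$. If a nonzero invisible $w$ exists, then (7) with $g=1+\varepsilon w$, for small $\varepsilon\neq 0$, shows that $\gamma$ is not determined.

Suppose that $\Gamma$ omits two non-opposite faces. These contain vertices $a,b$ with $\hat a=\hat b$, and $w=\mathbf 1_a/\gamma_{a\hat a}-\mathbf 1_b/\gamma_{b\hat b}$ is invisible.

In all other cases we may assume that the omitted faces lie in $F_1$, so that $\Gamma\supseteq F_2\cup F_3$. Apply (a) to these two directions. Any $\gamma'$ with the same data equals $\gamma^g$ for a positive harmonic $g$. The off-diagonal entries in (7) give $g=1$ on $\Gamma$, and the diagonal entries give $Lg=0$ on $\Gamma$.

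Thus $\gamma$ is determined if and only if every invisible $w$ is zero. Note that invisible functions lie in $H$. There are three cases.

- *At most one face is omitted.* We may assume $F_1^-\subseteq\Gamma$. Then $w_0=w_1=0$, so $w=0$.

- *$\Gamma=B\setminus F_1$ and $n$ is odd.* Let $p$ be the centre of $D$. For every $b\in\Gamma$, both $b$ and $\hat b$ lie in $Z_p$. So $h_p$ is invisible and nonzero.

- *$\Gamma=B\setminus F_1$ and $n$ is even.* We claim that, for $1\le j\le n/2$, an invisible $w$ vanishes on $\{x\in D:x_2\le j\le x_1\le n+1-j\}$. For $j=1$ this follows from the data on $F_2^-$. The step from $j$ to $j+1$ follows from the equations at the vertices with $x_2=j$ and $j<x_1\le n-j$. Take $j=n/2$ and repeat the argument from $F_2^+$. This gives $w_{n/2}=w_{n/2+1}=0$, so $w=0$. ∎

## 4. Proof of Theorem 2

### The upper bound

Let $\varepsilon$ be the maximum in the statement. Put $R=4dM$ and $K=R^{n+1}$.

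In both the $\ell^1$ and $\ell^\infty$ operator norms,
$$\|A_t^{-1}\|\le1,\qquad \|A_t\|\le M,\qquad \|J_t\|\le(4d-2)M.$$
By (1), if $u\in H$ has norm at most $\eta$ on two consecutive slices, it has norm at most $R^n\eta$ on every slice. Since $2MR^n\le K$, we obtain
$$\|f_p\|_1\le K,\qquad\|\Lambda f_p\|_\infty\le K,\qquad\sum_{b\in F_1^+}|\Lambda f_p(b)|\le K.\tag{9}$$
The same bounds hold for $\gamma'$.

Fix $p\in X$, and let $u'$ be the $\gamma'$-harmonic extension of $f_p$. We have $\|(\Lambda'-\Lambda)f_p\|_\infty\le K\varepsilon$, so Lemma 4 gives $|u'|\le K^2\varepsilon$ on $Z_p$.

Choose $\lambda$ so that $w=u'-\lambda h'_p\in H'$ vanishes at $p^*$. Then $|w|\le K^2\varepsilon$ on slices $\bar s,\bar s+1$. Hence $|w|\le K^3\varepsilon$ and $|L'w|\le K^3\varepsilon$ on $B$. It follows that
$$\|f_p-\lambda f'_p\|_\infty\le K^3\varepsilon,\qquad\|\Lambda f_p-\lambda\Lambda'f'_p\|_\infty\le2K^3\varepsilon.\tag{10}$$

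Next we compare the normalisations in condition 3 of Proposition 5. By the support property, only vertices with $\sum_{i\ge2}|b_i-p_i|\le n$ contribute to that sum, for either conductivity. There are at most $(n+1)(2d-1)^n\le K$ such vertices with $b_1>\bar s$. So (10) gives $|1-\lambda|\le2K^4\varepsilon$. With (9) and (10), this yields
$$\|f_p-f'_p\|_\infty\le3K^5\varepsilon,\qquad\|\Lambda f_p-\Lambda'f'_p\|_\infty\le3K^5\varepsilon .$$

Now (4) and (9) give
$$|h_p(q)-h'_p(q)|\le\zeta:=12K^6\varepsilon\qquad(p,q\in X).$$
By (5), the conductances in direction $1$ differ by at most $M^2\zeta$.

Each expression in (6) is a product of at most three factors. Each factor has absolute value at most $M$ for both conductivities; for the last factor this follows from (6) itself. Each changes by at most $M^2\zeta$. Hence
$$\|\gamma-\gamma'\|_\infty\le3M^4\zeta=36M^4R^{6n+6}\varepsilon\le R^{6n+10}\varepsilon .$$

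### The lower bound

For $\delta\in\mathbb R^E$ put
$$Q_\delta(u,v)=\langle L_\delta u,v\rangle=\sum_{xy\in E}\delta_{xy}\bigl(u(x)-u(y)\bigr)\bigl(v(x)-v(y)\bigr).$$
If $u$ is $\gamma$-harmonic and $v$ is $\gamma'$-harmonic, summation by parts gives $\langle(\Lambda'-\Lambda)u|_B,v|_B\rangle=Q_{\gamma'-\gamma}(u,v)$. So for $\gamma$-harmonic $u,v$,
$$\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\bigl\langle\Lambda_{\gamma+\varepsilon\delta}\,u|_B,\ v|_B\bigr\rangle=Q_\delta(u,v).\tag{11}$$

Differentiate the stability inequality at interior points of $[1,M]^E$ and extend by continuity. For every $\gamma\in[1,M]^E$ and every $\delta$, we get
$$\|\delta\|_\infty\le\mathcal C\max_{u,v}|Q_\delta(u,v)|,\tag{12}$$
where $u,v$ range over the harmonic extensions of the indicators $\mathbf 1_a$, $a\in B$. These functions take values in $[0,1]$.

Let $m=\lfloor n/4\rfloor-1\ge1$, and translate so that $D\supseteq\{-2m-1,\dots,2m+2\}^d$. Write $\partial u(x)=u(x+e_1)-u(x)$. Let $U=\partial u$ and $V=\partial v$ wherever $\{x,x+e_1\}\in E$, and extend both by zero to $\mathbb Z^d$.

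We take $\delta$ supported on edges in direction $1$, and write $\delta(x)=\delta_{x,x+e_1}$. Then $Q_\delta(u,v)=\sum_x\delta(x)U(x)V(x)$.

*Dependence on $d$.* Take $\gamma\equiv1$. By the Dirichlet principle, $u$ has energy at most that of an indicator $\mathbf 1_a$. So $\|U\|_2\le1$, and likewise $\|V\|_2\le1$.

Let $P$ be the operator that averages over the $2d$ neighbours. We have $PU=U$ on $[-2m,2m]^d$. Hence $P^jU=U$ on $[-m,m]^d$ for $j\le m$, and likewise for $V$.

Define $\delta$, supported in $[-m,m]^d$, by
$$\sum_x\delta(x)e^{i\theta\cdot x}=\psi(\theta):=\prod_{j=1}^d\sin^{2m}(\theta_j/2).$$
Then $\delta(0)=\bigl(4^{-m}\binom{2m}{m}\bigr)^d\ge(4m)^{-d/2}\ge n^{-d/2}$. With normalised measure on the torus,
$$
\begin{aligned}
Q_\delta(u,v)&=2^{-m}\sum_{j=0}^m\binom mj\sum_x\delta(x)\,P^jU(x)\,P^{m-j}V(x)\\
&=\iint\psi(\xi+\xi')\Bigl(\frac1{2d}\sum_{j=1}^d(\cos\xi_j+\cos\xi'_j)\Bigr)^m\widehat U(\xi)\widehat V(\xi')\,d\xi\,d\xi' .
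\end{aligned}
$$

Put $\sigma=\sum_j\cos^2\bigl((\xi_j+\xi'_j)/2\bigr)$. Then $\psi(\xi+\xi')\le e^{-m\sigma}$. By the sum-to-product formula and Cauchy–Schwarz, the expression in large parentheses has absolute value at most $(\sigma/d)^{1/2}$. Also
$$\sup_{\sigma\ge0}e^{-m\sigma}(\sigma/d)^{m/2}=(2ed)^{-m/2}.$$
Since $\widehat U$ and $\widehat V$ have $L^1$ norm at most $1$, (12) gives
$$\mathcal C\ge n^{-d/2}(2ed)^{m/2}.\tag{13}$$

*Dependence on $M$.* Suppose $M\ge4d$. Take $\gamma=M$ in direction $1$ and $\gamma=1$ elsewhere. Let $\Delta_\perp$ be the lattice Laplacian in the other directions; its $\ell^\infty$ norm is at most $4d$. Whenever $x+e_1\in D$,
$$\partial^2u(x)=-M^{-1}\Delta_\perp u(x+e_1).$$
Iterate this identity and use $|u|,|\partial u|\le1$. For $i,j\ge0$ with $i+j\le m+1$, we get $|\partial^iu(je_1)|\le(4d/M)^{\lfloor i/2\rfloor}$, and likewise for $v$.

Let $\delta(je_1)=(-1)^{m-j}\binom mj$ for $0\le j\le m$, and $\delta=0$ elsewhere. Then $\|\delta\|_\infty\ge2^m/n$. By the discrete Leibniz rule,
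$$|Q_\delta(u,v)|=|\partial^m(UV)(0)|\le\sum_{j=0}^m\binom mj|\partial^{j+1}u(0)|\,|\partial^{m-j+1}v(je_1)|\le2^m(4d/M)^{m/2}.$$
Hence
$$\mathcal C\ge n^{-1}\bigl(M/(4d)\bigr)^{m/2}.\tag{14}$$

Finally,
$$\max\{2ed,\ M/(4d)\}^3\ge(2ed)^2\cdot M/(4d)\ge4dM,$$
and (14) applies whenever the second term is the larger. Since $m\ge(n-7)/4$, the bounds (13) and (14) give $\mathcal C\ge n^{-d/2}(4dM)^{(n-7)/24}$. ∎

## 5. Proof of Theorem 3

The dimension count below is of the kind used in [2]. The new ingredient is a bound, linear in $r$, on the dimension of the set of perturbations of rank $r$. Let $\mathcal H$ denote the space of all harmonic functions.

**Lemma 6.** *If $\mathcal U\subseteq\mathcal H$ is a subspace of codimension $r$, then*
$$\mathcal T=\{\delta\in\mathbb R^E:Q_\delta(u,v)=0\text{ for all }u,v\in\mathcal U\}$$
*has dimension at most $4(d-1)nr$.*

*Proof.* Call $x_1+x_2$ the *level* of $x$.

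*Step 1. If $\rho\perp\mathcal H$ and $\rho$ is supported on two consecutive levels, then $\rho=0$.*

Since $L$ is symmetric, $\rho=L\phi$ for some $\phi$ supported in $D$. Suppose $\phi\ne0$. Choose $x$ in its support with maximal level and, subject to that, with maximal $x_1$. Then $L\phi(x+e_1)=-\gamma_{x,x+e_1}\phi(x)\ne0$. Symmetrically, $L\phi$ is nonzero somewhere one level below the lowest level of the support of $\phi$. These two levels differ by at least $2$, a contradiction.

*Step 2. Diagonal solutions.*

Consider indices $\alpha=(s,\tau)$ with $1\le s\le2n$ and $\tau\in\{1,\dots,n\}^{d-2}$, ordered lexicographically. For $d=2$, $\tau$ is the empty tuple.

The edges joining levels $s$ and $s+1$ in the plane $(x_3,\dots,x_d)=\tau$ form a zigzag path $\Pi_\alpha$ with at most $2n$ edges. Call its vertices of level $s$ *lower* vertices. Let $E_\alpha$ consist of the edges of $\Pi_\alpha$ and the edges in directions $3,\dots,d$ at its lower vertices. The sets $E_\alpha$ cover $E$, and $|E_\alpha|\le2(d-1)n$.

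Let $a_\alpha=(s,0,\tau)$ if $s\le n$, and $a_\alpha=(n,s-n,\tau)$ if $s>n$. Prescribe $u_\alpha$ to be the indicator of $a_\alpha$ on the set
$$(B\setminus F_1^-)\cup\{x\in D:x_1=n\}.$$
Extend it harmonically in decreasing order of $x_1$, solving the equation at $x+e_1$ for $u_\alpha(x)$.

Apart from $x$ and $x+e_1-e_2$, that equation involves only vertices of higher level than $x$. So $u_\alpha$ vanishes above level $s$. On level $s$, it is nonzero exactly at the lower vertices of $\Pi_\alpha$.

*Step 3. Test functions in $\mathcal U$.*

Call $\alpha$ *bad* if $u_\alpha\notin\mathcal U+\operatorname{span}\{u_\beta:\beta<\alpha\}$, and *good* otherwise. At most $r$ indices are bad. By induction, for each good $\alpha$ there is $v_\alpha\in\mathcal U$ such that $v_\alpha-u_\alpha$ is a combination of the $u_\beta$ with $\beta<\alpha$ bad.

Colour $\tau$ by $\chi(\tau)=\sum_{j=1}^{d-2}j\tau_j\bmod(d-1)$. Then $\tau,\tau+e_1,\dots,\tau+e_{d-2}$ have distinct colours. Let $w_{s,c}\in\mathcal U$ be the sum of the $v_{(s,\tau)}$ over all good $(s,\tau)$ with $\chi(\tau)=c$.

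There are $2(d-1)n$ such functions. Each $w_{s,c}$ vanishes above level $s$, and on $F_j$ for $j\ge3$. For good $(s,\tau)$, it is nonzero at every lower vertex of $\Pi_{(s,\tau)}$ if $\chi(\tau)=c$, and zero at all of them otherwise.

*Step 4. Counting conditions.*

Impose on $\delta\in\mathcal T$ the following linear conditions:

- $\delta=0$ on $E_\alpha$ for every bad $\alpha$;
- $Q_\delta(w_{s,c},\cdot)=0$ on $\mathcal H$ for all $s,c$.

The first group has at most $2(d-1)nr$ conditions. So does the second, since each $Q_\delta(w_{s,c},\cdot)$ already vanishes on $\mathcal U$. It remains to show that these conditions force $\delta=0$.

Suppose not, and let $\alpha=(s,\tau)$ be least with $\delta|_{E_\alpha}\ne0$. Then $\alpha$ is good, and $\delta$ vanishes on every edge with an endpoint below level $s$. So $L_\delta w_{s,c}$ is supported on levels $s$ and $s+1$. By Step 1,
$$L_\delta w_{s,c}=0\quad\text{on }\overline D,\quad\text{for every }c.\tag{15}$$

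Let $x\in D$ be a lower vertex of $\Pi_\alpha$, and let $xz$ be an edge in a direction $j\ge3$. We show that $\delta_{xz}=0$.

- If $z\in B$, evaluate (15) at $z$ with $c=\chi(\tau)$. This gives $\delta_{xz}=0$.
- If $z\in D$, then $z$ is a lower vertex of some $\Pi_\beta$, and $xz\in E_\beta$. If $\beta$ is bad or $\beta<\alpha$, then $\delta_{xz}=0$ already.
- The remaining neighbours have the form $z=x+e_j$ with $\beta$ good. Their colours differ from each other and from $\chi(\tau)$. Evaluate (15) at $x$, with $c$ the colour of $z$. Only the term $-\delta_{xz}w_{s,c}(z)$ survives, so $\delta_{xz}=0$.

Now take $w=w_{s,\chi(\tau)}$. By (15), the flow $\delta_{xy}(w(x)-w(y))$ has zero divergence at every vertex. It vanishes on all edges outside $\Pi_\alpha$ that meet $\Pi_\alpha$. A divergence-free flow on a finite path is zero, so it vanishes on $\Pi_\alpha$ too.

On each edge of $\Pi_\alpha$, the function $w$ is nonzero at the lower endpoint and zero at the other. Hence $\delta=0$ on $\Pi_\alpha$, and so on all of $E_\alpha$. This is a contradiction. ∎

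**Sufficiency in (a).** Fix $\gamma$. Put $N(\gamma')=\Lambda_{\gamma'}-\Lambda_\gamma$ and
$$\Sigma_r=\{\gamma'\in(0,\infty)^E:\operatorname{rank}N(\gamma')=r\}.$$
By Section 2, $\Sigma_0=\{\gamma\}$. Since $N$ is rational, $\Sigma_r$ is semialgebraic. Every semialgebraic set is a finite union of smooth submanifolds [4, §2.9]. Let $\Sigma$ be one of these submanifolds, for some $r\ge1$.

Let $\delta$ be tangent to $\Sigma$ at $\gamma'$, and let $f,\tilde f\in\ker N(\gamma')$. Take a curve $\gamma'(t)$ in $\Sigma$ with initial velocity $\delta$. The rank is constant, so $f$ extends to a smooth family $f(t)\in\ker N(\gamma'(t))$.

Differentiate $\langle N(\gamma'(t))f(t),\tilde f\rangle=0$ at $t=0$. By the symmetry of $N$ and (11), $Q_\delta$ vanishes on the $\gamma'$-harmonic extensions of $f$ and $\tilde f$. Lemma 6, applied to $\gamma'$, gives
$$\dim\Sigma\le4(d-1)nr<kr.$$

Consequently the manifold
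$$\{(\gamma',f_1,\dots,f_k):\gamma'\in\Sigma,\ f_i\in\ker N(\gamma')\text{ for all }i\}$$
has dimension less than $kr+k(|B|-r)=k|B|$. Its projection to $(\mathbb R^B)^k$ is therefore a null set. Inputs outside the finitely many such null sets determine $\gamma$.

**Sufficiency in (b).** Regard the conductances as indeterminates. By the Schur complement formula, $\Lambda_{ab}=G_{ab}/G$, where $G=\det(L|_{D\times D})$ and all these polynomials have degree at most $n^d+1$.

Proposition 5, Cramer's rule and (4)–(6) show that the entries of $\Lambda$ generate the field $\mathbb F=\mathbb C(\gamma_e:e\in E)$. Choose $|E|$ entries that form a transcendence basis, and let $\mathbb F_0$ be the field they generate.

The degree $[\mathbb F:\mathbb F_0]$ is the number of points in a general fibre of the corresponding map $\{G\ne0\}\to\mathbb C^{|E|}$. These points are isolated solutions of $|E|$ equations $G_{ab}=c_{ab}G$. Bézout's inequality gives
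$$[\mathbb F:\mathbb F_0]\le(n^d+1)^{|E|}.$$

Adjoining an entry that is not in the current field at least halves the remaining degree. After at most $|E|\log_2(n^d+1)$ steps, we have a set $S$ of entries that generates $\mathbb F$.

Thus there are polynomials $q$ and $p_e$ such that $q(\Lambda|_S)\,\gamma_e=p_e(\Lambda|_S)$ identically for all $e$, and $q(\Lambda|_S)\not\equiv0$. These identities hold at every positive conductivity. If $q(\Lambda_\gamma|_S)\ne0$ and $\Lambda_{\gamma'}|_S=\Lambda_\gamma|_S$, they give $\gamma'=\gamma$.

**Necessity in (a) and (b).** The currents in each experiment sum to zero, and $k(|B|-1)<|E|$ when $k\le(n+1)/2$. So in both cases the data form a real-analytic map from $(0,\infty)^E$ to a space of dimension less than $|E|$.

Outside a null set, the derivative of this map attains its maximal rank, and the rank is locally constant there. By the constant rank theorem, the fibre through each such $\gamma$ has positive dimension. ∎
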